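# A short proof of Funano's theorem on concentration of maps into spaces with doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funano proved that 1-Lipschitz maps from a Lévy family into spaces with a doubling measure concentrate, uniformly in the target. We give a short elementary proof. Take the least number of small balls in the target that together carry mass more than $\delta$, and apply concentration to the distance from their centres. A count shows that this least number is one.

## 1. The theorem and earlier proofs

An *mm-space* $X$ is a complete separable metric space with a Borel measure $\mu$ of finite total mass $m$. For a metric space $Y$ and $\kappa>0$, Gromov's *observable diameter* is

$$
\operatorname{Obs}_Y(X;\kappa)=\sup_f\ \inf\bigl\{\operatorname{diam}A : A\subseteq Y\text{ Borel},\ \mu(f^{-1}(A))\ge m-\kappa\bigr\},
$$

where $f$ ranges over the 1-Lipschitz maps $X\to Y$. In [F1] it is written $\operatorname{diam}(X\xrightarrow{\mathrm{Lip}_1}Y,\,m-\kappa)$. It is zero when $m\le\kappa$. A sequence $(X_n)$ of mm-spaces is a *Lévy family* if $\operatorname{Obs}_{\mathbb R}(X_n;\kappa)\to0$ for every $\kappa>0$. The total masses $m_n$ are arbitrary.

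Write $B(y,r)$ for the closed ball. Let $R>0$, and let $C:(0,R]\to[1,\infty)$ be any function. The class $D_{C,R}$ consists of the metric spaces $Y$ with a Borel measure $\nu$ such that

$$
0<\nu(B(y,r))<\infty
\quad\text{and}\quad
\nu(B(y,2r))\le C(r)\,\nu(B(y,r))
$$

for all $y\in Y$ and $0<r\le R$.

**Theorem** (Funano [F1]). *For every Lévy family $(X_n)$ and every $\kappa>0$,*

$$
\sup_{(Y,\nu)\in D_{C,R}}\operatorname{Obs}_Y(X_n;\kappa)\longrightarrow0\qquad(n\to\infty).
$$

### Earlier work

Gromov [G, Chapter 3½] treated compact targets, uniformly over Gromov–Hausdorff precompact families. There a bounded number of small balls covers the target, so one of them carries a definite amount of mass. By concentration, a slightly larger ball carries almost all of it. The difficulty in Funano's theorem is to find one heavy ball when no such global cover exists.

Funano gave a proof in [F1], and a streamlined quantitative version for metrically doubling targets in [F2, §3.4]. The latter is the simplest earlier proof that I know. Both start from a packing estimate and a comparison of the observable diameter with Gromov's separation distance. They then proceed in five stages:

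1. Choose a maximal $\varepsilon$-separated net in the whole target.
2. Partition the net into boundedly many $5\varepsilon$-separated classes, by successive maximal choices.
3. Find a heavy class, and use concentration to show that the balls around it carry almost all the mass.
4. If none of these balls is heavy, split the class into two heavy parts, contradicting concentration.
5. Use concentration a third time to enlarge the heavy ball.

Related estimates for the observable diameter of doubling spaces come from the theory of metric embeddings [NRS], [CNR, §9]. The standard tools there are random partitions and random zero sets; see [ALN, §3.1] and [N, §7]. A proof along those lines needs a random construction over the target, followed by an averaging argument.

### What is new

The contribution is a simpler proof of the full theorem. The five stages above are replaced by the choice of one least integer and a count. Concentration is applied once, to one explicit function, directly from its definition. There is no global net, colouring, separation distance, randomness or passage to subsequences. No outside result is invoked.

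Two ingredients have precedents. Step 1 below is the standard volume-packing argument. The regrouping of balls in Step 3 is adapted from Colbois and Maerten [CM, §2], who used it to construct test functions for Neumann eigenvalues. They maximize the mass of a union of $k$ balls, for a boundedly supported measure on a complete locally compact space. Here no maximizer is needed, and neither are those hypotheses. I know of no earlier use of this device to prove Funano's theorem.

## 2. Proof of the theorem

Fix $\kappa>0$ and $0<\varepsilon\le R/4$, and put

$$
N=\lfloor C(\varepsilon)\,C(2\varepsilon)\,C(4\varepsilon)\rfloor,
\qquad
\delta=\frac{\kappa}{2N+1}.
$$

We show that, for every mm-space $X$ and every $(Y,\nu)\in D_{C,R}$,

$$
\operatorname{Obs}_{\mathbb R}(X;\delta)<\varepsilon
\quad\Longrightarrow\quad
\operatorname{Obs}_Y(X;\kappa)\le6\varepsilon. \tag{$*$}
$$

This proves the theorem: $\delta$ depends on neither $X$ nor $Y$, the left side holds for $X=X_n$ once $n$ is large, and $\varepsilon$ is arbitrarily small.

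Assume the left side of $(*)$. We may also assume $m>\kappa$. Let $f:X\to Y$ be 1-Lipschitz. By the *mass* of a Borel set $A\subseteq Y$ we mean $\mu(f^{-1}(A))$. Call a ball of radius $2\varepsilon$ *small* and a ball of radius $3\varepsilon$ *large*.

**Step 1. Every large ball is covered by at most $N$ small balls.**

Let $z_1,\dots,z_p$ be points of a large ball with pairwise distances greater than $2\varepsilon$. Number them so that $\nu(B(z_i,\varepsilon))$ is least for $i=1$. The balls $B(z_i,\varepsilon)$ are disjoint and lie in $B(z_1,8\varepsilon)$, so

$$
p\,\nu(B(z_1,\varepsilon))\le\nu(B(z_1,8\varepsilon))
\le C(4\varepsilon)\,C(2\varepsilon)\,C(\varepsilon)\,\nu(B(z_1,\varepsilon)).
$$

Hence $p\le N$. When $p$ is as large as possible, the balls $B(z_i,2\varepsilon)$ cover the large ball.

**Step 2. Choose the fewest small balls of mass more than $\delta$, and enlarge them.**

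Since $X$ is separable, countably many small balls cover $f(X)$. Since $m>\delta$, some finite union of small balls has mass greater than $\delta$. Among all such unions in $Y$, choose one,

$$
B(y_1,2\varepsilon)\cup\dots\cup B(y_k,2\varepsilon),
$$

with $k$ **as small as possible**.

The function $g(x)=\min_i d(f(x),y_i)$ is 1-Lipschitz on $X$. So there is a Borel set $I\subseteq\mathbb R$ with $\operatorname{diam}I<\varepsilon$ and $\mu\{g\in I\}\ge m-\delta$. As $\mu\{g\le2\varepsilon\}>\delta$, the set $I$ contains a number at most $2\varepsilon$. Therefore $I\subseteq(-\infty,3\varepsilon]$, and

$$
B(y_1,3\varepsilon)\cup\dots\cup B(y_k,3\varepsilon)
\quad\text{has mass at least } m-\delta. \tag{$**$}
$$

**Step 3. In fact $k=1$.**

By Step 1, the union in $(**)$ is covered by at most $Nk$ small balls. Suppose $k\ge2$. Then $Nk\le2N(k-1)$, so these small balls can be divided into at most $2N$ groups of at most $k-1$ balls each. By the minimality of $k$, the union of each group has mass at most $\delta$. Thus $m-\delta\le2N\delta$. This says $m\le\kappa$, a contradiction.

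So $k=1$. By $(**)$, the single ball $B(y_1,3\varepsilon)$ has mass at least $m-\delta\ge m-\kappa$, and its diameter is at most $6\varepsilon$. This proves $(*)$ and the theorem. $\qquad\blacksquare$

## 3. Two remarks

**Targets without a measure.** The measure $\nu$ is used only in Step 1. Hence $(*)$ holds for every metric space $Y$ and positive integer $N$ such that each ball of radius $3\varepsilon$ in $Y$ is covered by at most $N$ balls of radius $2\varepsilon$. In particular, Steps 2 and 3 alone prove the extension of the theorem to metrically doubling targets given in [F2, §3.4].

**A linear bound.** Suppose one $N$ has this covering property for every $\varepsilon>0$. For example, $N=\lfloor C^3\rfloor$ works if $\nu$ is doubling with constant $C$ at all radii. Steps 2 and 3 use only $m>(2N+1)\delta$ and $\operatorname{Obs}_{\mathbb R}(X;\delta)<\varepsilon$, and they produce a ball of mass at least $m-\delta$. Letting $\varepsilon$ decrease to $\operatorname{Obs}_{\mathbb R}(X;\delta)$ gives

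$$
\operatorname{Obs}_Y(X;\delta)\le6\operatorname{Obs}_{\mathbb R}(X;\delta)
\qquad\text{for }0<\delta<\frac{m}{2N+1}.
$$

Estimates of the same kind, in terms of separation distances, appear in [F2, §3.4].

## References

[ALN] S. Arora, J. R. Lee and A. Naor, *Euclidean distortion and the Sparsest Cut*, J. Amer. Math. Soc. 21 (2008), 1–21. arXiv:math/0508154.

[CM] B. Colbois and D. Maerten, *Eigenvalues estimate for the Neumann problem of a bounded domain*, J. Geom. Anal. 18 (2008), 1022–1032. arXiv:0802.2774.

[CNR] A. Chang, A. Naor and K. Ren, *Random zero sets with local growth guarantees*. arXiv:2410.21931.

[F1] K. Funano, *Observable concentration of mm-spaces into spaces with doubling measures*, Geom. Dedicata 127 (2007), 49–56. arXiv:math/0701534.

[F2] K. Funano, *Concentration of maps and group action*. arXiv:0807.3210.

[G] M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces*, Progress in Mathematics 152, Birkhäuser, 1999.

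[N] A. Naor, *Comparison of metric spectral gaps*. arXiv:1308.2851.

[NRS] A. Naor, Y. Rabani and A. Sinclair, *Quasisymmetric embeddings, the observable diameter, and expansion properties of graphs*, J. Funct. Anal. 227 (2005), 273–303.
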